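\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\fix}{\operatorname{fix}}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\new}{\mathrm{new}}
\newcommand{\eqdf}{\stackrel{\mathrm{def}}{=}}
\renewcommand{\Im}{\operatorname{Im}}

\title{A short proof of the near optimal spectral gap\\ for random covers of cusped hyperbolic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
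We give a short, self-contained proof of the theorem of Hide and Magee that, for any $\epsilon>0$, a random cover of large degree of a finite-area non-compact hyperbolic surface has, with high probability, no new Laplace eigenvalue below $\frac14-\epsilon$.

A pre-trace inequality reduces the theorem to a norm bound for sums of permutation matrices with non-negative scalar coefficients. We prove that bound by the polynomial method, using one explicit test polynomial. No parametrix or heat kernel is needed, and no strong convergence theorem is assumed.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

Throughout, $X$ is a complete, connected, orientable hyperbolic surface that has finite area and at least one cusp. Below $\frac14$, the spectrum of the Laplacian $\Delta$ on $X$, or on any finite cover of $X$, is made up of finitely many eigenvalues of finite multiplicity \cite{LaxPhillips}. A cover inherits every eigenvalue of $X$, and the question is whether it acquires others. We write \emph{a.a.s.} for `with probability tending to one as $n\to\infty$'.

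Our purpose is to give a simple proof of the following result \cite[Thm.~1.1]{HM}.

\begin{thm}[Hide--Magee]\label{thm:main}
Fix $\epsilon>0$ and choose a degree $n$ Riemannian cover $X_n$ of $X$ uniformly at random. Then a.a.s.
\[
\spec(\Delta_{X_n})\cap\left[0,\tfrac14-\epsilon\right)=\spec(\Delta_X)\cap\left[0,\tfrac14-\epsilon\right),
\]
with equal multiplicities.
\end{thm}

From this theorem Hide and Magee deduced Buser's conjecture that there are closed hyperbolic surfaces with genus tending to infinity and $\lambda_1\to\frac14$. We have nothing to add to that deduction.

Beyond standard facts about hyperbolic surfaces and their Laplacians, our proof quotes only the Schur test and A.~A.~Markov's inequality for the derivative of a polynomial. In particular, the random matrix estimate is proved here in full.

\subsection{Prior work}

The proofs of Theorem \ref{thm:main} that we know of have two parts.

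The first part is the strong convergence theorem of Bordenave and Collins \cite{BC} for random permutations, which extends Friedman's theorem \cite{Friedman08}. Its shortest proof is by the polynomial method of Chen, Garza-Vargas, Tropp, and van Handel \cite{CGTvH}. They expand expected traces of polynomials in powers of $1/n$ and extend the expansion to smooth test functions through Chebyshev series. The first-order term then becomes a compactly supported distribution, whose support is located from its moments.

The second part transfers strong convergence to the Laplacian. Hide and Magee glue a cusp parametrix to an interior parametrix for the resolvent, a method generalized by Ballmann, Mondal, and Polymerakis \cite{BMP}. Moy \cite{Moy}, following \cite{HMN}, splits the heat operator instead. For cocompact lattices there is a very short argument of Magee using induced representations \cite[Thm.~3.1]{Magee}; see also \cite[\S4.2]{MonkNaud} on the representation-theoretic approach in finite volume. These arguments arrive at sums $\sum_\gamma a_\gamma\otimes\rho(\gamma)$ whose coefficients are compact operators. The coefficients are approximated by matrices, and strong convergence with matrix coefficients is applied. Surveys are given in \cite{Petri,vH}. The polynomial method has also been applied directly to surfaces in other random models \cite{HMT,KimTao,HHMTWZ}.

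We borrow the following ideas. Proposition \ref{prop:trace} and its proof are a version of the polynomial master inequality of \cite{CGTvH}. Its inputs are Lemma \ref{lem:words}, due to Nica \cite{Nica} (see also \cite{LinialPuder}), and Lemma \ref{lem:powers}, which recasts an argument of Friedman \cite[Lemma~2.4]{Friedman03} and of \cite{CGTvH} in terms of a Green function. The usefulness of non-negative coefficients in the polynomial method was pointed out by Magee and de la Salle \cite{MdlS}. Our test polynomial is a classical approximate step function, of the kind in Kuhn's proof of the Weierstrass theorem \cite{Kuhn}. Lemma \ref{lem:cusp} is the ground state substitution behind Barta's inequality \cite{Barta}. Pairing a pre-trace inequality with a lower bound on the mass of an eigenfunction in a compact set is a strategy used by Gamburd \cite{Gamburd} and Hide \cite{Hide}.

\subsection{Overview of proof}

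We simplify both parts.

\emph{The transfer is done one point at a time.} Let $f$ be a normalized new eigenfunction with eigenvalue $s(1-s)\le\frac14-\epsilon$, where $s>\frac12$. In \S\ref{sec:cusp} we show that a definite part of the mass of $f$ lies over a fixed compact subset of $X$. In \S\ref{sec:interior} we bound $f$ at a single point $z$:
\[
|f(z)|^2\le 4e^{-2sR}\,\Big\|\sum_{\gamma\in\Gamma}\area\big(B(z,R)\cap B(\gamma z,R)\big)\,\rho_\phi(\gamma)\Big\|.
\]
Here $\Gamma=\pi_1(X)$, and $\rho_\phi$ is the $(n-1)$-dimensional representation attached to the cover. With the regular representation in place of $\rho_\phi$, the norm is $O(R^2e^R)$. For large $R$ a bound of that size leaves $f$ too little mass. The coefficients are non-negative \emph{numbers}, so finite rank approximation and matrix coefficients never arise. A reader willing to quote the scalar case of \cite{BC} can skip all of \S\ref{sec:random} after the statement of Theorem \ref{thm:norm}.

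\emph{The polynomial method is run with polynomials only.} In \S\ref{sec:random} we compare $\rho_\phi$ with the regular representation by taking the expected trace of
\[
p(t)=\big(1-(1-t^m)^N\big)^b .
\]
This polynomial is bounded on $[-1,1]$ and detects outlying eigenvalues. It is also very small on a whole complex disc containing the limiting spectrum. So the first two terms of the $1/n$ expansion can be bounded one monomial at a time by the triangle inequality. This replaces the smooth test functions, Chebyshev series, and distributions of \cite{CGTvH}.

\section{Random covers}\label{sec:covers}

\subsection{Construction}

Write $X=\Gamma\backslash\HH$, where $\HH$ is the upper half plane and $\Delta=-y^2(\partial_x^2+\partial_y^2)$. Integrals over subsets of $\HH$ are taken with respect to hyperbolic area. Since $X$ is not compact, $\Gamma$ is free. Fix a basis $\gamma_1,\dots,\gamma_d$, and let $|w|$ be the length of $w\in\Gamma$ as a reduced word.

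The model is that of \cite{HM}. Take independent uniform permutations $\sigma_1,\dots,\sigma_d$ of $[n]=\{1,\dots,n\}$ and define $\phi:\Gamma\to S_n$ by $\phi(\gamma_i)=\sigma_i$. The random cover $X_n$ is the quotient $X_\phi$ of $\HH\times[n]$ by the diagonal action of $\Gamma$. We do not need to know that it is connected.

\subsection{Function spaces}

All functions are real. Through $\phi$, the group $\Gamma$ permutes the coordinates of $\R^n$. Let $\rho_\phi$ be the restriction of this representation to the space $V_n^0$ of vectors with coordinate sum zero, equipped with the Euclidean norm $|\cdot|$.

The Laplacian respects the orthogonal decomposition
\[
L^2(X_\phi)\cong L^2(X)\oplus L^2_\new(X_\phi),
\]
in which $L^2_\new(X_\phi)$ consists of the functions that sum to zero on almost every fiber. Eigenfunctions in this summand, and their eigenvalues, are called \emph{new}. Theorem \ref{thm:main} says that a.a.s.\ there is no new eigenvalue in $[0,\frac14-\epsilon)$.

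Fix a fundamental domain $F\subset\HH$ for $\Gamma$. By listing its values on the $n$ sheets, we regard an element of $L^2_\new(X_\phi)$ as a function $f:\HH\to V_n^0$ with
\begin{equation}\label{eq:equiv}
f(\gamma z)=\rho_\phi(\gamma)f(z)\quad(\gamma\in\Gamma),\qquad \|f\|^2=\int_F|f|^2<\infty .
\end{equation}

\section{Random matrix theory}\label{sec:random}

Let $\rho_\infty$ be the right regular representation on $\ell^2(\Gamma)$. For a finitely supported function $a$ on $\Gamma$ and a representation $\rho$, put $\rho(a)\eqdf\sum_\gamma a(\gamma)\rho(\gamma)$. In this section we prove the following special case of the theorem of Bordenave and Collins.

\begin{thm}\label{thm:norm}
If $a:\Gamma\to[0,\infty)$ is finitely supported and $a(\gamma^{-1})=a(\gamma)$ for all $\gamma$, then
\[
\limsup_{n\to\infty}\E\|\rho_\phi(a)\|\le\|\rho_\infty(a)\|.
\]
\end{thm}

By scaling, assume $\sum_\gamma a(\gamma)=1$. Then $\rho_\phi(a)$ is self-adjoint with spectrum in $[-1,1]$. Put $\kappa\eqdf\|\rho_\infty(a)\|$. We may assume $\kappa<1$, and we fix
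\[
\kappa<r<\theta<1 .
\]
Choose an integer $L\ge1$ such that $a$ is supported on words of length at most $L$. Constants in this section may depend on $d,a,r,\theta,L$. The convolution powers $a^{*k}$ of $a$ are the images under $\rho_\infty(a)^k$ of the unit mass at $\id$, so
\begin{equation}\label{eq:l2}
a^{*k}(\id)\le\|a^{*k}\|_{\ell^2}\le\kappa^k .
\end{equation}

\subsection{Words in random permutations}

\begin{lem}\label{lem:words}
Let $q\ge1$ and $Q(x)\eqdf\prod_{j=0}^{q-1}(1-jx)^d$. For each $w\in\Gamma$ with $|w|\le q$ there is a polynomial $P_w$ of degree at most $dq$ such that
\[
P_w(\tfrac1n)=\tfrac1n\,Q(\tfrac1n)\,\E\tr\rho_\phi(w)\qquad\text{for all }n\ge q .
\]
We have $P_{\id}=(1-x)Q$, and for $w\ne\id$,
\[
P_w(0)=0,\qquad P_w'(0)=\#\{(\delta,j):\delta\in\Gamma,\ j\ge2,\ \delta^j=w\}.
\]
\end{lem}

\begin{proof}
We have $\tr\rho_\phi(w)=\fix\phi(w)-1$, where $\fix$ counts fixed points. This settles the case $w=\id$, so let $w\neq\id$.

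Form the graph on $[n]$ that has, for each $i$ and each $k\in[n]$, an edge labelled $\gamma_i$ from $\sigma_i(k)$ to $k$. A vertex is fixed by $\phi(w)$ exactly when the path from it that spells the reduced word $w$ closes up. The image of such a closed path is a based labelled graph $H$ with two properties:
\begin{itemize}
\item each vertex has at most one incoming and one outgoing edge with any given label;
\item $H$ is covered by a closed path from the base point that spells $w$.
\end{itemize}
Up to isomorphism there are finitely many such $H$, and none has a non-trivial automorphism. So the fixed points of $\phi(w)$ correspond bijectively to the embeddings of these graphs in the graph on $[n]$.

Suppose $H$ has $v$ vertices and $e\le q$ edges, of which $e_i$ are labelled $\gamma_i$. Write $(n)_v=n(n-1)\cdots(n-v+1)$. Each of the $(n)_v$ injections of the vertex set into $[n]$ is an embedding with probability $\prod_i1/(n)_{e_i}$. Hence, at $x=\frac1n$,
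\[
xQ(x)\,\E\fix\phi(w)=\sum_H x^{1+e-v}\prod_{j=1}^{v-1}(1-jx)\prod_{i=1}^d\prod_{j=e_i}^{q-1}(1-jx).
\]
Define $P_w$ to be the right hand side minus $xQ(x)$. The exponent $1+e-v$ is the rank of $\pi_1(H)$. It is at least $1$, since $H$ carries a non-trivial closed path without backtracking. So $P_w$ is a polynomial of degree at most $dq$ that vanishes at $0$, and $P_w'(0)+1$ is the number of $H$ of rank one.

Only the base point of $H$ can have degree one. An $H$ of rank one is therefore a cycle, joined to the base point by a possibly empty path. Orient the cycle in the direction in which $w$ runs around it. The path and the cycle spell words $\alpha$ and $\beta$, with $\beta$ cyclically reduced and $\delta=\alpha\beta\alpha^{-1}$ reduced, and $w=\delta^j$ for some $j\ge1$. Conversely, every $\delta\ne\id$ has a unique expression of this form, so each solution of $w=\delta^j$ with $j\ge1$ comes from exactly one $H$. Discarding the solution $(w,1)$ gives the formula for $P_w'(0)$.
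\end{proof}

\subsection{Proper powers}

\begin{lem}\label{lem:powers}
There is $C_0>0$ such that for all $k\ge0$ and $j\ge2$,
\[
\sum_{\delta\ne\id}a^{*k}(\delta^j)\le C_0\,r^k .
\]
\end{lem}

\begin{proof}
By \eqref{eq:l2}, the non-negative functions
\[
G\eqdf\sum_{k\ge0}r^{-k}a^{*k},\qquad \widetilde G(g)\eqdf\sum_{|y|,|y'|\le L}G(ygy')
\]
belong to $\ell^2(\Gamma)$. Give a walk $x_0,\dots,x_k$ in $\Gamma$ the weight $\prod_{i=1}^k r^{-1}a(x_{i-1}^{-1}x_i)$. Then $G(x^{-1}y)$ is the total weight of the walks from $x$ to $y$.

Suppose $g=g_1\cdots g_5$ with no cancellation. In the Cayley tree, every edge path from $\id$ to $g$ passes through $g_1,\ g_1g_2,\ \dots,\ g_1\cdots g_4$ in this order. A walk of positive weight has steps of length at most $L$. Joining its steps by geodesics, we see that such a walk from $\id$ to $g$ visits, in order, points $g_1\cdots g_iy_i$ with $|y_i|\le L$, for $i=1,\dots,4$. Cutting it at these visits gives
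\[
G(g)\le\sum_{|y_1|,\dots,|y_4|\le L}G(g_1y_1)\,G(y_1^{-1}g_2y_2)\cdots G(y_4^{-1}g_5)\le\prod_{i=1}^5\widetilde G(g_i).
\]
Write $\delta=\alpha\beta\alpha^{-1}$ as in the previous proof. The product $\delta^j=\alpha\cdot\beta\cdot\beta\cdot\beta^{j-2}\cdot\alpha^{-1}$ has no cancellation, so by Cauchy--Schwarz
\[
\sum_{\delta\ne\id}G(\delta^j)\le\|\widetilde G\|_{\ell^\infty}\sum_\alpha\widetilde G(\alpha)\widetilde G(\alpha^{-1})\sum_\beta\widetilde G(\beta)^2\le\|\widetilde G\|_{\ell^2}^5 .
\]
Since $a^{*k}\le r^kG$, the lemma follows.
\end{proof}

\subsection{Traces of polynomials}

Markov's inequality \cite[Ch.~3]{Cheney} states that a real polynomial $P$ of degree at most $D$ satisfies
\begin{equation}\label{eq:markov}
\max_I|P'|\le\frac{2D^2}{|I|}\max_I|P|
\end{equation}
on any compact interval $I$ of length $|I|>0$. For a polynomial $p(t)=\sum_kp_kt^k$ put
\[
\|p\|_r\eqdf\sum_k|p_k|r^k .
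\]
This norm is submultiplicative.

\begin{prop}\label{prop:trace}
There is $C>0$ such that for every real polynomial $p$ of degree $\ell\ge1$ with $|p|\le1$ on $[-1,1]$, and every $n\ge2(dL\ell)^2$,
\[
\big|\E\tr p(\rho_\phi(a))\big|\le C\Big(n\|p\|_r+\frac{\ell^8}{n}\Big).
\]
\end{prop}

\begin{proof}
Put $q=L\ell$, $D=dq$, and $n_0=2D^2$. By Lemma \ref{lem:words}, the polynomial
\[
P\eqdf\sum_kp_k\sum_{|w|\le q}a^{*k}(w)P_w
\]
has degree at most $D$, and for all $n\ge n_0$
\begin{equation}\label{eq:P}
P(\tfrac1n)=\tfrac1n\,Q(\tfrac1n)\,\E\tr p(\rho_\phi(a)).
\end{equation}
For these $n$ we have $1\ge Q(\frac1n)\ge1-\frac{dq^2}{2n}\ge\frac12$. In particular $|P(\frac1n)|\le1$.

Let $M$ be the maximum of $|P|$ on $I=[0,1/n_0]$. By \eqref{eq:markov}, $|P'|\le n_0^2M$ and $|P''|\le n_0^4M$ on $I$. Every point of $I$ is within $1/(2n_0^2)$ of some $\frac1n$ with $n\ge n_0$. Hence $M\le1+M/2$, that is, $M\le2$. Taylor's theorem and \eqref{eq:P} now give
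\[
\big|\E\tr p(\rho_\phi(a))\big|\le2n\,|P(\tfrac1n)|\le2n|P(0)|+2|P'(0)|+\frac{2n_0^4}{n}.
\]
The last term is $O(\ell^8/n)$. Only $w=\id$ contributes to $P(0)$, so $|P(0)|\le\|p\|_r$ by \eqref{eq:l2}. Finally, $|P_{\id}'(0)|=1+dq(q-1)/2\le D^2$, and $|\delta^j|\ge j$ when $\delta\ne\id$. So Lemmas \ref{lem:words} and \ref{lem:powers} give
\[
|P'(0)|\le\sum_k|p_k|\Big(D^2a^{*k}(\id)+\sum_{j=2}^q\sum_{\delta\ne\id}a^{*k}(\delta^j)\Big)\le(D^2+C_0q)\|p\|_r,
\]
which is at most $(1+C_0)\,n\|p\|_r$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:norm}}

Write $r=\theta^{1+c}$ with $c>0$, and fix an integer $b>10/c$. For large $n$, let $m$ be the largest even integer with $\theta^{-m}\le n^{1/10}$, let $N=\lceil\theta^{-m}\rceil$, and put
\[
p(t)\eqdf\big(1-(1-t^m)^N\big)^b .
\]
This polynomial has three properties.
\begin{enumerate}
\item We have $0\le p\le1$ on $[-1,1]$. If $\theta\le|t|\le1$, then $(1-t^m)^N\le e^{-N\theta^m}\le\frac12$, so $p(t)\ge2^{-b}$.
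\item Its degree is $\ell=bmN=O(n^{1/10}\log n)$, so $\ell^8=o(n)$.
\item Since $Nr^m\le2\theta^{cm}=O(n^{-c/10})$, we have
\[
\|p\|_r\le\big((1+r^m)^N-1\big)^b\le\big(e^{Nr^m}-1\big)^b=O(n^{-bc/10})=o(1/n).
\]
\end{enumerate}
Thus Proposition \ref{prop:trace} applies for large $n$, and
\[
\PP\big(\|\rho_\phi(a)\|\ge\theta\big)\le2^b\,\E\tr p(\rho_\phi(a))\longrightarrow0 .
\]
As $\|\rho_\phi(a)\|\le1$ for every $\phi$, it follows that $\limsup_n\E\|\rho_\phi(a)\|\le\theta$. Since $\theta\in(\kappa,1)$ was arbitrary, the theorem is proved. \qed

\section{Cusp estimate}\label{sec:cusp}

The next lemma is all that we need to know about the cusps. Functions on $X$ are identified with their lifts.

\begin{lem}\label{lem:cusp}
There is $W\in C_c^\infty(X)$ such that on any finite cover $X_\phi$, any $L^2$ eigenfunction $f$ with eigenvalue $\lambda$ satisfies
\[
\left(\tfrac14-\lambda\right)\|f\|^2\le\int_{X_\phi}Wf^2 .
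\]
\end{lem}

\begin{proof}
Outside a compact set, $X$ is a finite disjoint union of cusps, each the quotient of some $\{x+iy:y>y_0\}$ by $x\mapsto x+1$. Choose a smooth function $u>0$ on $X$ that equals $y^{1/2}$ far up each cusp. Since $\Delta y^{1/2}=\frac14y^{1/2}$, the function $W\eqdf\frac14-\Delta u/u$ has compact support. For $g\in C_c^\infty(X_\phi)$, integration by parts on $X_\phi$ gives
\[
0\le\int u^2\,|\nabla(g/u)|^2=\int\Big(|\nabla g|^2-\nabla u\cdot\nabla(g^2/u)\Big)=\langle\Delta g,g\rangle-\int\left(\tfrac14-W\right)g^2 .
\]
As $X_\phi$ is complete, $C_c^\infty(X_\phi)$ is dense in the domain of $\Delta$ for the graph norm. So the right hand side is also non-negative for $g=f$.
\end{proof}

\section{Interior estimate}\label{sec:interior}

\subsection{Background on the hyperbolic plane}

Let $B(z,R)\subset\HH$ be the open ball of radius $R$ about $z$. Suppose $\Delta f=s(1-s)f$ on $\HH$, with $s$ real. The average of $f$ over rotations about $z$ is a smooth radial eigenfunction, and is therefore determined by $s$ and $f(z)$. This gives the mean value property \cite{Selberg}
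\begin{equation}\label{eq:mean}
\int_{B(z,R)}f=h_R(s)f(z),
\end{equation}
where $h_R(s)$ depends only on $R$ and $s$. In particular \eqref{eq:mean} applies to $f(z)=\Im(z)^s$. Integrating this function over $B(i,R)=\{x^2+y^2+1<2y\cosh R\}$ and putting $y=e^t$, we find
\[
h_R(s)=2\int_{-R}^Re^{(s-\frac12)t}\sqrt{2\cosh R-2\cosh t}\,dt .
\]
The square root is at most $e^{R/2}$. When $R\ge2$ and $t\in[R-2,R-1]$, it is at least $e^{R/2}/\sqrt2$. Hence, for $R\ge2$,
\begin{equation}\label{eq:h}
h_R(\tfrac12)\le4Re^{R/2},\qquad h_R(s)\ge\tfrac12e^{sR}\quad\text{for }s\in[\tfrac12,1].
\end{equation}

\subsection{The pre-trace inequality}

For $z\in\HH$ and $R\ge2$ define
\[
a_{z,R}(\gamma)\eqdf\area\big(B(z,R)\cap B(\gamma z,R)\big),\qquad\gamma\in\Gamma .
\]
This function is non-negative and symmetric. It is finitely supported because $\Gamma$ is discrete.

\begin{lem}\label{lem:pretrace}
Let $f:\HH\to V_n^0$ be a new eigenfunction with $\|f\|=1$ and eigenvalue $s(1-s)$, where $s\in[\frac12,1]$. Then for every $z\in\HH$ and $R\ge2$,
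\[
|f(z)|^2\le4e^{-2sR}\,\|\rho_\phi(a_{z,R})\| .
\]
\end{lem}

\begin{proof}
Write $B=B(z,R)$. Choose a unit vector $\xi\in V_n^0$ with $\langle f(z),\xi\rangle=|f(z)|$, and put
\[
g(\zeta)\eqdf\sum_{\gamma\in\Gamma}\mathbf 1_{\gamma B}(\zeta)\,\rho_\phi(\gamma)\xi .
\]
This function is bounded and satisfies \eqref{eq:equiv}. For any $f_1$ satisfying \eqref{eq:equiv}, unfolding gives
\[
\int_F\langle f_1,g\rangle=\sum_\gamma\int_{\gamma^{-1}F\cap B}\langle f_1,\xi\rangle=\int_B\langle f_1,\xi\rangle .
\]
Taking $f_1=g$ shows that $\|g\|^2=\langle\rho_\phi(a_{z,R})\xi,\xi\rangle$. Taking $f_1=f$ and using \eqref{eq:mean} shows that $\int_F\langle f,g\rangle=h_R(s)|f(z)|$. By Cauchy--Schwarz, $h_R(s)^2|f(z)|^2\le\|\rho_\phi(a_{z,R})\|$. Now apply \eqref{eq:h}.
\end{proof}

\subsection{The regular representation}

The Schur test states that if $T$ is a symmetric matrix with non-negative entries, and $T\psi\le M\psi$ for some everywhere positive function $\psi$, then $\|T\|\le M$ on $\ell^2$.

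\begin{lem}\label{lem:regular}
Suppose that $0<\iota\le1$ and that the balls $B(\gamma z,\iota)$, $\gamma\in\Gamma$, are disjoint. Then for $R\ge2$,
\[
\|\rho_\infty(a_{z,R})\|\le C(\iota)R^2e^R,\qquad\sum_\gamma a_{z,R}(\gamma)\le C(\iota,R),
\]
where the constants depend only on the indicated parameters.
\end{lem}

\begin{proof}
Let $s\in\{0,\frac12\}$ and $\psi(\gamma)\eqdf\Im(\gamma z)^s$. For $\zeta\in\HH$, the disjoint balls $B(\gamma z,\iota)$ with $\gamma z\in B(\zeta,R)$ all lie in $B(\zeta,R+1)$. Integrating $\Im(\cdot)^s$ over them and using \eqref{eq:mean} gives
\[
h_\iota(s)\sum_\gamma\mathbf 1_{B(\gamma z,R)}(\zeta)\,\psi(\gamma)\le h_{R+1}(s)\Im(\zeta)^s .
\]
Now let $g\in\Gamma$ and integrate over $\zeta\in B(gz,R)$. By \eqref{eq:mean} again,
\[
\sum_\gamma a_{z,R}(g^{-1}\gamma)\,\psi(\gamma)\le\frac{h_R(s)h_{R+1}(s)}{h_\iota(s)}\,\psi(g).
\]
For $s=0$ this is the second bound. The numbers $a_{z,R}(g^{-1}\gamma)$ are the matrix entries of $\rho_\infty(a_{z,R})$, so for $s=\frac12$ the Schur test and \eqref{eq:h} give the first bound.
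\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We may assume $\epsilon<\frac14$. Let $\mathcal B_n$ be the event that $X_\phi$ has a new eigenvalue in $[0,\frac14-\epsilon]$. By \S\ref{sec:covers}, it suffices to show that $\PP(\mathcal B_n)\to0$.

Take $W$ from Lemma \ref{lem:cusp} and put $K\eqdf\{z\in F:W(z)\ne0\}$. This set has finite area and projects into a compact subset of $X$. So there is one $\iota>0$, depending only on $X$, for which Lemma \ref{lem:regular} applies to all $z\in K$.

Fix $R\ge2$. On $\mathcal B_n$ there is a new eigenfunction $f$ with $\|f\|=1$ and eigenvalue $s(1-s)$, where $\frac12+\sqrt\epsilon\le s\le1$. Lemmas \ref{lem:cusp} and \ref{lem:pretrace} give
\[
\epsilon\le\|W\|_\infty\int_K|f(z)|^2\,dz\le4\|W\|_\infty\,e^{-(1+2\sqrt\epsilon)R}\int_K\|\rho_\phi(a_{z,R})\|\,dz .
\]
The right hand side does not involve $f$ and is non-negative for every $\phi$. Taking expectations,
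\[
\epsilon\,\PP(\mathcal B_n)\le4\|W\|_\infty\,e^{-(1+2\sqrt\epsilon)R}\int_K\E\|\rho_\phi(a_{z,R})\|\,dz .
\]
The integrand is continuous in $z$. It is at most $\sum_\gamma a_{z,R}(\gamma)\le C(\iota,R)$, uniformly in $n$ and $z\in K$. For each fixed $z\in K$, Theorem \ref{thm:norm} and Lemma \ref{lem:regular} bound its upper limit as $n\to\infty$ by $C(\iota)R^2e^R$. The reverse Fatou lemma therefore yields
\[
\limsup_{n\to\infty}\PP(\mathcal B_n)\le\frac{C_X}{\epsilon}\,R^2e^{-2\sqrt\epsilon R},
\]
where $C_X$ depends only on $X$. The left hand side does not depend on $R$, and letting $R\to\infty$ completes the proof. \qed

\end{document}
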